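\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cube}{\mathsf{Cube}}
\newcommand{\Edge}{\mathsf{Edge}}
\newcommand{\NU}{\mathsf{NU}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Matrix localization and exhaustive search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The matrices which describe Mal'tsev, majority and related categories also define classes of constraint satisfaction problems. Lagerkvist and Wahlstr\"om conjectured that, on the Boolean domain, every proper class of this kind can be solved exponentially faster than by exhaustive search. We decide the two main families they left open, for constraints given by extension oracles. The $k$-edge matrices admit such an algorithm for every $k$ and every finite domain; in the Boolean case it takes randomized time $2^{(1-\Omega(1/k^2))n}$. The $k$-cube matrices with $k\geqslant 3$ admit none, so the conjecture is false in this model. The algorithm rests on a localization principle: on suitable fibres through a solution, the constraints obey a smaller and stronger matrix. We also remove the sunflower conjecture from the known result on near unanimity matrices.
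\end{abstract}

\section*{Introduction}

An extended matrix of variables, such as
$$\left[\begin{array}{cccc|c}
x_2&x_2&x_1&x_1&x_1\\
x_2&x_1&x_2&x_1&x_1\\
x_1&x_1&x_1&x_2&x_1
\end{array}\right],$$
can be read as a closure rule: a relation containing the left columns must contain the right column. Each coordinate of the relation may choose its own row and its own values for $x_1$ and~$x_2$. Rules of this kind were used by Z.~Janelidze~\cite{Jan1} to describe exactness properties of categories. A relation obeying the rule of a matrix $M$ is called \emph{$M$-sharp} in~\cite{HJJ,HJ}, where the implications between such properties are computed.

The same rules occur in the theory of exponential-time algorithms, under the name of partial polymorphisms. Given $M$-sharp constraints on $n$ Boolean variables, one asks for an \emph{improved algorithm}, that is, one which finds a common solution in time $O^\ast(c^n)$ with $c<2$. The constraints have unbounded arity, so their representation matters. Lagerkvist and Wahlstr\"om~\cite{LW} consider both lists of tuples and \emph{extension oracles}, which tell whether a partial assignment extends to a tuple of a given constraint. They single out three families of matrices, in order of decreasing strength: the near unanimity matrices~$\NU_k$, the edge matrices $\Edge_k$ and the cube matrices~$\Cube_k$, which they call $k$-universal. The matrix displayed above is~$\Edge_3$.

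Improved algorithms are given in~\cite{LW} for the Mal'tsev matrix $\Edge_2=\Cube_2$, for the majority matrix~$\NU_3$ and, assuming the Erd\H{o}s--Rado sunflower conjecture, for every~$\NU_k$. That paper also proposes a dichotomy conjecture, whose open half asserts that every $\Cube_k$ has an improved algorithm. The general cases of $\Edge_k$ and $\Cube_k$ were left open for all $k\geqslant 3$, and we know of no later solution. We settle both in the oracle model, over any domain with $d\geqslant 2$ elements:
\begin{itemize}
\item every $\Edge_k$, and hence every $\NU_k$, has a randomized algorithm running in time $O^\ast(c^n)$ with $c<d$ (Corollary~\ref{cor edge});
\item every $\Cube_k$ with $k\geqslant 3$ requires $d^{n-1}/3$ queries, already for two constraints (Theorem~\ref{thm lower}).
\end{itemize}
Neither statement uses an unproved hypothesis. In varieties of algebras, $k$-edge terms and $k$-cube terms are equivalent~\cite{BIMMVW}. The dividing line found here is thus invisible to total operations, although the finer taxonomy of~\cite{HJJ,HJ} does distinguish the two sides.

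The first statement is our main result, and it applies to lists of tuples as well. The second does not: for lists, we show only that the conjecture would give an improved algorithm for Max-3-SAT. Our classification is complete for block sums of cube matrices, which include all three families, but not for arbitrary matrices.

Our use of fibres resembles Bourn localization, as treated by Hoefnagel and Jacqmin~\cite{HJ}, who build on~\cite{Bourn,Jan2}: a matrix property is studied through pointed fibres, and the passage to fibres is recorded as an operation on matrices. We work with individual relations rather than categories. Our base point is a solution, and our fibres are obtained by freezing variables at that solution. When certain projections are split epimorphisms, rows and columns disappear from the matrix, and $\Edge_k$ becomes the Mal'tsev matrix. The new step is to prove that such fibres are abundant, unless backtracking is already fast. For this we combine a counting lemma for shattered sets~\cite{KM,Pajor} with Harris's inequality~\cite{Harris}. The general use of random restrictions in satisfiability algorithms is well established; see for instance~\cite{PPZ,IMP}.

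The sections have the following content:
\begin{itemize}
\item Section~\ref{sec prelim} fixes the terminology and recalls the Mal'tsev case.
\item Section~\ref{sec fibres} describes when a fibre obeys a smaller matrix.
\item Section~\ref{sec lower} identifies matrices for which exhaustive search is unavoidable.
\item Section~\ref{sec local} estimates how often the fibres of Section~\ref{sec fibres} occur.
\item Section~\ref{sec algorithm} gives the algorithm and the resulting dichotomy.
\item Section~\ref{sec further} treats the dependence on $k$ and other representations of constraints.
\end{itemize}
No category theory is needed to read the proofs.

\section{Preliminaries}\label{sec prelim}

Throughout, $D$ is a fixed set with $d\geqslant 2$ elements and $V$ is a set of $n$ variables. For $u,v\in D^V$ and $A\subseteq V$, we write $u[A\leftarrow v]$ for the tuple which agrees with $v$ on $A$ and with $u$ elsewhere.

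All our matrices have entries in $\{x_1,x_2\}$, and their right column consists of~$x_1$'s. We identify a column with the set of rows in which it has the entry~$x_2$. A matrix $M$ with $r\geqslant 1$ rows is then given by a family of subsets of $\{1,\dots,r\}$, its \emph{left columns}. A relation $R\subseteq D^V$ is \emph{$M$-sharp} if, for all $u,v\in D^V$ and all pairwise disjoint, possibly empty, sets $A_1,\dots,A_r\subseteq V$,
$$u[A_C\leftarrow v]\in R\text{ for every left column }C\quad\Longrightarrow\quad u\in R,$$
where $A_C=\bigcup_{i\in C}A_i$. Requiring the $A_i$ to cover $V$ would make no difference, since $v$ can be taken equal to $u$ on the remaining variables. This is the sharpness of~\cite{HJJ,HJ} for relations on a set: the coordinates in $A_i$ choose the $i$-th row.

The \emph{block sum} $M\oplus N$ has as its rows the disjoint union of the rows of $M$ and of~$N$. Its left columns are those of $M$ together with those of~$N$. An $M$-sharp relation is $(M\oplus N)$-sharp, since the latter rule has more premises. The matrix $\Cube_k$ has $k$ rows, and all non-empty sets of rows as left columns. We put
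$$\NU_k=\underbrace{\Cube_1\oplus\dots\oplus\Cube_1}_{k},\qquad \Edge_2=\Cube_2,\qquad \Edge_k=\Cube_2\oplus\NU_{k-2}\quad(k\geqslant 3).$$
For $k\geqslant 2$, every $\NU_k$-sharp relation is $\Edge_k$-sharp, and every $\Edge_k$-sharp relation is $\Cube_k$-sharp.

\begin{example}\label{ex sharp}
Each relation in the following table is sharp for the matrix next to it, where $k\geqslant 2$.
\begin{center}
\begin{tabular}{|l|c|}
\hline
Relation & Matrix\\ \hline
a relation depending on fewer than $k$ variables & $\NU_k$\\
a set with pairwise Hamming distances greater than $2n/k$ & $\NU_k$\\
an equation $\sum_{x\in V}f_x(u_x)=c$ in an abelian group & $\Cube_2$\\
the Boolean zeros of a polynomial of degree less than $k$ & $\Cube_k$\\ \hline
\end{tabular}
\end{center}
In the first case, some $A_i$ avoids the relevant variables. In the second, if $u\notin R$, the $k$ premises differ from $u$ on disjoint non-empty sets, so two of them are distinct and at distance at most $2n/k$. In the last two cases, the alternating sum of the defining function over the tuples $u[A_C\leftarrow v]$ is zero, where $C$ runs through all sets of rows.
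\end{example}

Implications between matrices can be tested by expanding columns. If $N$ has $r$ rows, let $\col^M(N)$ be the least $M$-sharp subset of $\{0,1\}^r$ containing the indicator tuples of the left columns of~$N$.

\begin{lemma}\label{lem columns}\cite{HJJ,HJ}.
If $\col^M(N)$ contains the zero tuple, then every $M$-sharp relation is $N$-sharp.
\end{lemma}

\begin{proof}
Let $R$ be $M$-sharp and let $u,v,A_1,\dots,A_r$ satisfy the premises for~$N$. Each coordinate of the map $C\mapsto u[A_C\leftarrow v]$ depends on at most one coordinate of $\{0,1\}^r$, so the inverse image of $R$ is $M$-sharp. It contains the left columns of $N$ and hence the zero tuple. Thus $u\in R$.
\end{proof}

An \emph{$M$-instance} consists of $M$-sharp relations $R_1,\dots,R_m\subseteq D^V$, its \emph{constraints}. A \emph{solution} is an element of their intersection. Each constraint comes with an extension oracle which, given $U\subseteq V$ and $w\in D^U$, answers in one step whether $w$ extends to an element of that constraint. The notation $O^\ast$ hides factors polynomial in $n$ and~$m$.

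We say that $M$ \emph{has saving} $\varepsilon\in(0,1]$ over $D$ if some randomized algorithm runs in time $O^\ast(d^{(1-\varepsilon)n})$ on $M$-instances and finds a solution with probability at least $1/2$ whenever there is one. A proposed solution can be checked with $m$ queries. Two runs of such an algorithm therefore decide satisfiability with error at most~$1/4$.

The next result uses the meet-in-the-middle method of~\cite{HS}. We include its short proof.

\begin{theorem}\label{thm maltsev}\cite{LW}.
The matrix $\Cube_2$ has saving $1/2$.
\end{theorem}

\begin{proof}
Split $V$ into parts $V_1,V_2$ of size at most $\lceil n/2\rceil$, and view each constraint $R$ as a bipartite graph between $D^{V_1}$ and $D^{V_2}$. By sharpness, two vertices with a common neighbour have the same neighbours. For a non-isolated vertex $a$ on either side, let $\lambda_R(a)$ be its lexicographically least neighbour, which can be found with $O(n)$ queries. For non-isolated $a\in D^{V_1}$ and $b\in D^{V_2}$ we have
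$$(a,b)\in R\quad\Longleftrightarrow\quad\lambda_R(a)=\lambda_R(\lambda_R(b)).$$
Discard the vertices which are isolated in some constraint. Label each remaining $a$ by $(\lambda_R(a))_R$ and each remaining $b$ by $(\lambda_R\lambda_R(b))_R$. The solutions are the pairs with equal labels, and sorting finds one if it exists.
\end{proof}

Finally, a \emph{$\rho$-random subset} of a finite set contains each element independently with probability~$\rho$. A family of sets is \emph{decreasing} if it is closed under taking subsets. Harris's inequality~\cite{Harris} states that, for a $\rho$-random subset $I$ and decreasing families $\mathcal A$ and~$\mathcal B$,
$$\Prob(I\in\mathcal A\cap\mathcal B)\geqslant\Prob(I\in\mathcal A)\,\Prob(I\in\mathcal B).$$

\section{Fibres and compensating sets}\label{sec fibres}

Given $R\subseteq D^V$, a tuple $t\in D^V$ and a set $W\subseteq V$, the \emph{fibre} of $R$ on $W$ through $t$ is
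$$R^t_W=\{w\in D^W\mid (w,t|_{V\setminus W})\in R\}.$$
It depends only on the values of $t$ outside~$W$. An extension oracle for $R$ gives one for each fibre, and the fibres of an $M$-sharp relation are $M$-sharp. If $t\in R$, the fibre is pointed by~$t|_W$.

Fix an instance and a solution~$t$. For disjoint sets $I,P\subseteq V$, we say that $P$ \emph{compensates} $I$ if, for every constraint~$R$, the projection
$$R^t_{I\cup P}\longrightarrow D^I$$
is surjective. In other words, any change of $t$ on $I$ can be repaired by a change on~$P$. Different constraints may use different repairs.

\begin{lemma}\label{lem monotone}
If $P$ compensates $I$ and $I'\subseteq I$, then both $P$ and $P\cup(I\setminus I')$ compensate~$I'$.
\end{lemma}

\begin{proof}
Extend an assignment on $I'$ to $I$ by the values of~$t$, and repair it on~$P$. The resulting tuple serves for both statements.
\end{proof}

\begin{theorem}\label{thm fibre}
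Let $t$ be a solution of an $(M\oplus\NU_p)$-instance. Suppose that $I,P_1,\dots,P_p$ are pairwise disjoint and that each $P_j$ compensates~$I$. Then $R^t_I$ is $M$-sharp for every constraint~$R$.
\end{theorem}

\begin{proof}
Let $u,v\in D^I$ and $A_1,\dots,A_r\subseteq I$ satisfy the premises for $M$ in~$R^t_I$. For each~$j$, choose $z_j\in D^{P_j}$ with $(u,z_j)\in R^t_{I\cup P_j}$. Let $\bar u\in D^V$ agree with $u$ on $I$ and with $t$ elsewhere. Let $\bar v$ agree with $v$ on~$I$, with $z_j$ on each~$P_j$, and with $t$ elsewhere.

For each left column $C$ of~$M$, the tuple $\bar u[A_C\leftarrow\bar v]$ lies in $R$ by assumption. Each $\bar u[P_j\leftarrow\bar v]$ lies in $R$ by the choice of~$z_j$. These are the premises of $M\oplus\NU_p$ for the sets $A_1,\dots,A_r,P_1,\dots,P_p$. Hence $\bar u\in R$, that is, $u\in R^t_I$.
\end{proof}

\section{Matrices requiring exhaustive search}\label{sec lower}

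A pair $\{i,j\}$ of distinct rows of $M$ will be called a \emph{square} if $\{i\}$, $\{j\}$ and $\{i,j\}$ are all left columns. Thus $\NU_k$ has no square, $\Edge_k$ has exactly one, and every pair of rows of $\Cube_k$ is a square. The lower bound below hides a single tuple in a highly structured relation, in the manner of the oracle lower bound for matroid parity~\cite{JK}.

\begin{theorem}\label{thm lower}
Suppose that $M$ has a square and that no row belongs to all its squares. Then any randomized algorithm which decides satisfiability of $M$-instances with error at most $1/3$ needs at least $d^{n-1}/3$ queries, even on instances with two constraints.
\end{theorem}

\begin{proof}
Identify $D$ with $\mathbb Z/d\mathbb Z$. Write $\sigma(u)=\sum_{x\in V}u_x$ and $L_c=\sigma^{-1}(c)$. For disjoint sets $A,B\subseteq V$ we have
\begin{equation}\label{eq square}
\sigma(u)=\sigma(u[A\leftarrow v])+\sigma(u[B\leftarrow v])-\sigma(u[A\cup B\leftarrow v]).
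\end{equation}
Since $M$ has a square, $L_0$ and $L_1$ are $M$-sharp.

We claim that $R=L_0\cup\{t\}$ is $M$-sharp for every $t\in L_1$. Suppose that $u,v,A_1,\dots,A_r$ satisfy the premises and that $u\notin R$. Choose a variable $x$ with $u_x\neq t_x$. For a square $\{i,j\}$, the three corresponding premises cannot all lie in~$L_0$, by~\eqref{eq square}. One of them therefore equals~$t$, which forces $x\in A_i\cup A_j$. As the sets $A_1,\dots,A_r$ are disjoint, the row whose set contains $x$ belongs to every square. This contradiction proves the claim.

The instance $(L_0,L_1)$ has no solution, while $(L_0\cup\{t\},L_1)$ has the solution~$t$. In both instances, every query leaving a variable unassigned receives a positive answer. The oracles therefore differ only on the total assignment~$t$. With the same random choices, the two runs coincide unless the run on $(L_0,L_1)$ queries~$t$. Since the acceptance probabilities differ by at least $1/3$, that run queries $t$ with probability at least~$1/3$. Summing over the $d^{n-1}$ elements of $L_1$ gives the bound.
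\end{proof}

The hypothesis holds if $M$ has two disjoint squares, or three squares forming a triangle. In particular, it holds for $\Cube_k$ whenever $k\geqslant 3$. This disproves the conjecture of~\cite{LW} for extension oracles.

\section{Localization at a solution}\label{sec local}

In this section we fix an instance, a solution $t$, an order on~$V$ and an integer $p\geqslant 1$. Sharpness plays no role here.

For $W\subseteq V$ and $0\leqslant i\leqslant|W|$, let $T_i$ be the set of assignments to the first $i$ variables of $W$ which extend to an element of $R^t_W$ for each constraint $R$ separately. Every element of $T_{i+1}$ restricts to an element of~$T_i$, so $T_{i+1}$ can be computed from $T_i$ with $dm|T_i|$ queries. The last set $T_{|W|}$ consists of the common solutions of the fibres. We call this computation \emph{backtracking} on~$W$, and put
$$b(W)=\max_i|T_i|,\qquad \delta(W)=\frac{b(W)}{d^{|W|}}.$$
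Since $t$ is a solution, $1\leqslant b(W)\leqslant d^{|W|}$. We will show that slow backtracking produces many compensating sets.

A set $T\subseteq D^W$ \emph{shatters} $I\subseteq W$ if the projection $T\to D^I$ is surjective. The following lemma is Pajor's counting form~\cite{Pajor} of the Sauer--Shelah lemma when $d=2$, and the corresponding form of the Karpovsky--Milman theorem~\cite{KM} in general.

\begin{lemma}\label{lem shatter}
A set $T\subseteq D^W$ shatters a $(1/d)$-random subset of $W$ with probability at least $|T|/d^{|W|}$.
\end{lemma}

\begin{proof}
We use induction on $|W|$, the case $W=\varnothing$ being clear. Choose $x\in W$. Let $T'$ be the set of assignments to $W\setminus\{x\}$ having some extension in~$T$, and let $T''$ be the set of those having all $d$ extensions in~$T$. Then
$$|T|\leqslant(d-1)|T'|+|T''|.$$
If $T'$ shatters~$I$, then so does~$T$. If $T''$ shatters~$I$, then $T$ shatters $I\cup\{x\}$. The probability in question is thus at least
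$$\frac{d-1}{d}\cdot\frac{|T'|}{d^{|W|-1}}+\frac1d\cdot\frac{|T''|}{d^{|W|-1}}\geqslant\frac{|T|}{d^{|W|}},$$
as required.
\end{proof}

\begin{lemma}\label{lem one}
If $I$ is a $1/(dp)$-random subset of~$W$, then $W\setminus I$ compensates $I$ with probability at least $\delta(W)^{1/p}$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the family of sets $I\subseteq W$ compensated by $W\setminus I$. It is decreasing by Lemma~\ref{lem monotone}. Write $\mu_\rho$ for the probability that a $\rho$-random subset of $W$ belongs to~$\mathcal A$. This is a non-increasing function of~$\rho$.

Choose $i$ with $|T_i|=b(W)$, and extend each element of $T_i$ to $W$ by the values of~$t$. Any set shattered by the resulting tuples lies among the first $i$ variables of~$W$, since $d\geqslant 2$. It belongs to $\mathcal A$ by the definition of~$T_i$. Lemma~\ref{lem shatter} therefore gives $\mu_{1/d}\geqslant\delta(W)$.

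The union of $p$ independent $1/(dp)$-random subsets is $\rho$-random for some $\rho\leqslant 1/d$. If this union belongs to~$\mathcal A$, then so do all $p$ subsets. Hence
$$\mu_{1/(dp)}^{\,p}\geqslant\mu_\rho\geqslant\mu_{1/d}\geqslant\delta(W),$$
and we take $p$-th roots.
\end{proof}

Theorem~\ref{thm fibre} needs $p$ disjoint sets compensating the same set~$I$. The relevant quantity is
\begin{equation}\label{eq lambda}
\Lambda=\E\left[\frac1{\delta(W)}\right]\geqslant 1,\qquad\text{where $W$ is a $(1/p)$-random subset of $V$.}
\end{equation}
As we shall see, it also measures the gain of backtracking over exhaustive search.

\begin{theorem}\label{thm local}
Let $I$ be a $1/(dp^2)$-random subset of~$V$. With probability at least $\Lambda^{-2}$, there are $p$ pairwise disjoint subsets of $V\setminus I$ each of which compensates~$I$.
\end{theorem}

\begin{proof}
Put $\eta=1/(dp^2)$. Independently for each variable, place it in $I$ with probability~$\eta$, in each one of $P_1,\dots,P_p$ with probability $(dp-1)\eta$, and in none of these sets otherwise. These outcomes can be taken mutually exclusive, since $\eta+p(dp-1)\eta\leqslant 1$. Each $W_j=I\cup P_j$ is then a $(1/p)$-random subset of~$V$.

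Let $F_j$ be the event that each of $P_1,\dots,P_j$ compensates~$I$, and let $\pi_j=\Prob(F_j)$. Thus $\pi_0=1$. All $\pi_j$ are positive, because $F_j$ holds when $I$ is empty.

Fix $j\geqslant 1$, and condition on $W_j$ and on all $P_i$ with $i\neq j$. Under this conditioning, $I$ is a $1/(dp)$-random subset of~$W_j$, and $P_j=W_j\setminus I$. By the first statement of Lemma~\ref{lem monotone}, the event $F_{j-1}$ is decreasing in~$I$. By the second, so is the event that $P_j$ compensates~$I$. We apply Harris's inequality and Lemma~\ref{lem one}, and then average over the conditioning, to obtain
$$\pi_j\geqslant\E\left[\mathbf 1_{F_{j-1}}\,\delta(W_j)^{1/p}\right]=\pi_{j-1}\,\E\left[\delta(W_j)^{1/p}\,\middle|\,F_{j-1}\right].$$
The function $y\mapsto y^{-1/p}$ is convex and decreasing, and
$$\E\left[1/\delta(W_j)\,\middle|\,F_{j-1}\right]\leqslant\Lambda/\pi_{j-1}.$$
Jensen's inequality now gives $\pi_j\geqslant\pi_{j-1}(\pi_{j-1}/\Lambda)^{1/p}$, or equivalently
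$$\frac{\pi_j}{\Lambda}\geqslant\left(\frac{\pi_{j-1}}{\Lambda}\right)^{1+1/p}.$$
After $p$ steps we have $\pi_p/\Lambda\geqslant\Lambda^{-(1+1/p)^p}\geqslant\Lambda^{-3}$.
\end{proof}

\section{The algorithm}\label{sec algorithm}

We now show that adding near unanimity rows to a matrix preserves the existence of a positive saving.

\begin{theorem}\label{thm main}
If a matrix $M$ has saving $\varepsilon$ over $D$ and $p\geqslant 1$, then $M\oplus\NU_p$ has saving
$$\gamma=\frac{\varepsilon}{16\,d\,p^2\log_2d}$$
over~$D$.
\end{theorem}

Put $\eta=1/(dp^2)$ and $s=\lceil\eta n/2\rceil$. Instances with boundedly many variables can be solved by exhaustive search, so we assume that $n$ is large enough for
\begin{equation}\label{eq large}
e^{-\eta n/8}\leqslant\tfrac12\,2^{-\eta n/8}.
\end{equation}
The algorithm has the following steps, and stops as soon as it has verified a solution. All trials use independent random choices.

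\begin{description}
\item[Step 1.] For each integer $h\in\{0,\dots,n\}$ with $d^h\leqslant(n+1)d^{(1-\gamma)n}$, perform $\lceil(n+1)d^{(1-\gamma)n-h}\rceil$ trials of the following kind. Choose a $(1/p)$-random subset $W\subseteq V$ and a uniformly random assignment to $V\setminus W$. Run backtracking on the resulting fibres, abandoning the trial if some level reaches $d^{h+1}$ elements.

\item[Step 2.] Perform $\lceil4d^{n-s+2\gamma n}\rceil$ trials of the following kind. Choose a uniformly random set $S\subseteq V$ of size $s$ and a uniformly random assignment to $V\setminus S$. Run the algorithm for $M$ on the resulting fibres, abandoning the trial if it exceeds its time bound for $M$-instances with $s$ variables and $m$ constraints. Check any output against the constraints.

\item[Step 3.] If no solution has been found, report failure.
\end{description}

The algorithm never computes~$\Lambda$, never looks for compensating sets and never tests a fibre for sharpness. These occur only in the analysis.

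\begin{proof}[Proof of Theorem~\ref{thm main}]
A trial of Step~1 takes time $O^\ast(d^h)$, so this step takes time $O^\ast(d^{(1-\gamma)n})$. A trial of Step~2 takes time $O^\ast(d^{(1-\varepsilon)s})$, so that step takes time $O^\ast(d^{n-\varepsilon s+2\gamma n})$. Since $\varepsilon s\geqslant\varepsilon\eta n/2\geqslant3\gamma n$, the total time is as claimed.

Now let $t$ be a solution, and define $b$ and $\Lambda$ with respect to~$t$. We distinguish two cases.

Suppose first that $\Lambda\geqslant d^{\gamma n}$. A trial of the kind in Step~1 succeeds if the random assignment agrees with $t$ outside $W$ and $b(W)<d^{h+1}$. Its success probability $q_h$ therefore satisfies
$$q_h\geqslant\E\left[d^{|W|-n}\,\mathbf 1_{b(W)<d^{h+1}}\right].$$
Splitting the expectation~\eqref{eq lambda} according to the integer $h$ for which $d^h\leqslant b(W)<d^{h+1}$, we get
$$d^{\gamma n}\leqslant\Lambda=\E\left[\frac{d^{|W|}}{b(W)}\right]\leqslant\sum_{h=0}^nd^{n-h}q_h.$$
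Hence $q_h\geqslant d^{h-(1-\gamma)n}/(n+1)$ for some~$h$. Since $q_h\leqslant 1$, this value of $h$ is among those used in Step~1. At least $1/q_h$ trials are made for it, and one of them succeeds with probability at least $1-1/e$.

Suppose next that $\Lambda<d^{\gamma n}$. Call $I\subseteq V$ \emph{good} if all the fibres $R^t_I$ are $M$-sharp. Subsets of good sets are good, since fibres of sharp relations are sharp. By Theorems~\ref{thm fibre} and~\ref{thm local}, an $\eta$-random subset $I$ is good with probability at least
$$d^{-2\gamma n}=2^{-\varepsilon\eta n/8}\geqslant2^{-\eta n/8}.$$
The Chernoff bound gives $\Prob(|I|<\eta n/2)\leqslant e^{-\eta n/8}$. By~\eqref{eq large}, the set $I$ is both good and of size at least $s$ with probability at least $\frac12d^{-2\gamma n}$.

Conditionally on $|I|\geqslant s$, a uniformly random $s$-element subset of $I$ is a uniformly random $s$-element subset of~$V$. It follows that the set $S$ in Step~2 is good with probability at least $\frac12d^{-2\gamma n}$. Given~$S$, the random assignment agrees with $t$ outside $S$ with probability~$d^{s-n}$. When both events occur, the fibres form a satisfiable $M$-instance, and the algorithm for $M$ finds a solution with probability at least~$1/2$. Each trial thus succeeds with probability at least $\frac14d^{s-n-2\gamma n}$, and Step~2 succeeds with probability at least $1-1/e$.
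\end{proof}

Taking $M=\Cube_2$ and using Theorem~\ref{thm maltsev} and Lemma~\ref{lem columns}, we obtain our main result.

\begin{corollary}\label{cor edge}
For $k\geqslant 3$, the matrix $\Edge_k$ has saving $1/(32\,d\,(k-2)^2\log_2d)$ over~$D$. In particular, Boolean $\Edge_k$-instances can be solved in randomized time
$$O^\ast\!\left(2^{\left(1-\frac1{64(k-2)^2}\right)n}\right).$$
The same bounds hold for every matrix $M$ such that $\col^M(\Edge_k)$ contains the zero tuple.
\end{corollary}

Among block sums of cube matrices, the edge matrices mark the exact boundary.

\begin{theorem}\label{thm dichotomy}
Let $M=\Cube_{k_1}\oplus\dots\oplus\Cube_{k_q}$, where $q,k_1,\dots,k_q\geqslant 1$. The following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item\label{d saving} $M$ has a positive saving over~$D$.
\item\label{d queries} Satisfiability of $M$-instances with two constraints can be decided with $o(d^n)$ queries and error at most~$1/3$.
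\item\label{d sum} $\sum_{i=1}^q(k_i-1)\leqslant 1$.
\item\label{d edge} For some $k\geqslant 2$, every $M$-sharp relation over $D$ is $\Edge_k$-sharp.
\end{enumerate}
\end{theorem}

\begin{proof}
For \ref{d saving}$\Rightarrow$\ref{d queries}, run the algorithm twice and check its output. If \ref{d sum} fails, then some $k_i$ is at least~$3$, or two of them are at least~$2$. The matrix then has a triangle of squares or two disjoint squares, so Theorem~\ref{thm lower} proves \ref{d queries}$\Rightarrow$\ref{d sum}. Under~\ref{d sum}, the matrix is $\Edge_{q+1}$ or~$\NU_q$, up to the order of its rows. Since $\Edge_{q+2}=\Cube_2\oplus\NU_q$, condition~\ref{d edge} follows in either case. Finally, Theorem~\ref{thm maltsev} and Corollary~\ref{cor edge} give \ref{d edge}$\Rightarrow$\ref{d saving}.
\end{proof}

\section{Savings and representations}\label{sec further}

From now on $D=\{0,1\}$. We first show that the savings must tend to zero as $k$ grows, and determine them for $\NU_k$ up to a logarithmic factor. Write $H$ for the binary entropy function.

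\begin{theorem}
Let $k\geqslant 5$. The matrix $\NU_k$ has saving $1/(4k)$. Neither $\NU_k$ nor $\Edge_k$ has a saving greater than $H(2/k)=O((\log k)/k)$.
\end{theorem}

\begin{proof}
For the first statement we use the procedure of Paturi, Pudl\'ak and Zane~\cite{PPZ}, with oracles in place of unit clauses. Give the variables independent uniform labels in $[0,1]$ and assign them in order of decreasing label. If exactly one value of the current variable leaves every constraint extendable, take that value and call the variable \emph{forced}. Otherwise toss a coin.

Let $t$ be a solution. Call a variable $x$ \emph{critical} if the tuple $u$ obtained by flipping $x$ in $t$ violates some constraint~$R$. Divide $[0,1]$ into $2k$ equal intervals. The labels then partition $V\setminus\{x\}$ into $2k$ identically distributed sets. Say that such a set \emph{repairs} $u$ if some element of $R$ agrees with $u$ outside it. By $\NU_k$-sharpness, at most $k-1$ of the sets repair~$u$. With probability at least~$1/2$, the set belonging to the lowest interval does not. Independently, the label of $x$ lies in that interval with probability $1/(2k)$. When both events occur, $x$ is forced in the run which follows~$t$.

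If $t$ has $c(t)$ critical variables, Jensen's inequality shows that the procedure outputs $t$ with probability at least $2^{-n+c(t)/(4k)}$. We use the following inequality from~\cite{PPZ}: if $X\subseteq\{0,1\}^n$ is non-empty and $c(t)$ counts the neighbours of $t$ outside~$X$, then $\sum_{t\in X}2^{c(t)-n}\geqslant 1$. Applied to the set of solutions, it gives
$$\sum_t2^{-n+c(t)/(4k)}\geqslant2^{-n+n/(4k)}\sum_t2^{c(t)-n}\geqslant2^{-n+n/(4k)}.$$
Repeating the procedure gives the stated saving.

For the second statement, a greedy choice gives a set $K\subseteq\{0,1\}^n$ of size at least $2^{(1-H(2/k))n}$ with pairwise distances greater than $2n/k$. By Example~\ref{ex sharp}, every subset of $K$ is $\NU_k$-sharp, and hence $\Edge_k$-sharp. Two players holding subsets of $K$ and sharing random bits can simulate an algorithm on these two constraints, exchanging one bit per query. Deciding with bounded error whether their sets intersect needs $\Omega(|K|)$ bits~\cite{KS}, so $\Omega(|K|)$ queries are necessary.
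\end{proof}

Corollary~\ref{cor edge} applies to any representation of constraints from which extension queries can be answered in polynomial time. Theorem~\ref{thm lower}, on the other hand, concerns oracles whose description is hidden. We end with two conditional substitutes for it. Recall that the randomized strong exponential-time hypothesis asserts that there is no $\varepsilon>0$ such that, for every~$k$, satisfiability of $k$-CNF formulas can be decided in randomized time $O^\ast(2^{(1-\varepsilon)n})$.

\begin{theorem}
Consider randomized algorithms running in time $2^{(1-\varepsilon)n}\ell^{O(1)}$ for a fixed $\varepsilon>0$, where $\ell$ is the length of the input.
\begin{enumerate}[label=(\arabic*)]
\item If $\Cube_3$-instances have such an algorithm when their extension oracles are given as Boolean circuits, then the randomized strong exponential-time hypothesis is false.
\item If $\Cube_4$-instances have such an algorithm when each constraint is given as a list of tuples on the variables it involves, then Max-3-SAT has a randomized improved algorithm.
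\end{enumerate}
\end{theorem}

\begin{proof}
(1) By~\cite{CIKP}, the hypothesis is unchanged if the formulas are promised to have at most one satisfying assignment. Given such a formula $\varphi(x)$, introduce one more variable~$y$. Take the constraints `$(x,y)$ has odd parity' and `$(x,y)$ has even parity or $\varphi(x)$ holds'. They have the form used in the proof of Theorem~\ref{thm lower}, so they are $\Cube_3$-sharp. Their extension oracles have circuits of polynomial size, since every proper partial assignment extends. They have a common solution exactly when $\varphi$ is satisfiable.

(2) Let the assumed running time be $2^{(1-\varepsilon)n}\ell^c$ with $c\geqslant 1$, and fix an integer $a\geqslant6c/\varepsilon$. Consider a set of clauses of width at most three on $n$ variables. Split the variables into $a$ blocks of size at most $\lceil n/a\rceil$, and assign each clause to a triple of blocks containing its variables. For each triple, introduce $O(\log n)$ new variables and a constraint saying that they encode in binary the number of satisfied clauses assigned to that triple. Add a constraint saying that these numbers have a prescribed sum.

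Each constraint is an integer polynomial equation of degree at most three, and is therefore $\Cube_4$-sharp by Example~\ref{ex sharp}. There are $n+O(\log n)$ variables, and all lists can be written down in time $2^{3n/a}n^{O(1)}$. Trying each of the $O(n^3)$ possible sums solves Max-3-SAT in time $O^\ast(2^{(1-\varepsilon/2)n})$.
\end{proof}

\begin{remark}
Suppose that the left columns of $M$ are the non-empty faces of a simplicial complex whose vertices are the rows. If the complex has at most one edge, then $M$ has a positive saving. If it has edges but no vertex lies on all of them, then Theorem~\ref{thm lower} applies. The remaining case is that the edges form a star with at least two edges. We have not decided this case, even for the matrix with left columns $\{1\},\{2\},\{3\},\{1,3\},\{2,3\}$.
\end{remark}

\end{document}
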